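\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pT}{p_{\mathrm T}}
\newcommand{\bcor}{b_{\mathrm{cor}}}
\newcommand{\bpt}{b_{\mathrm{cor}}^{\langle\pT\rangle\langle\pT\rangle}}
\newcommand{\rcor}{r_{\mathrm{cor}}}
\newcommand{\rF}{\mathrm F}
\newcommand{\rB}{\mathrm B}

\begin{document}

\title{Optimal bound on forward-backward multiplicity and transverse momentum
correlation in the absence of color reconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In PYTHIA, color reconnection (CR) lowers the forward-backward multiplicity
correlation $\bcor$ and raises the mean transverse momentum correlation $\bpt$,
and a joint measurement of the two has been proposed as a test of CR. In this
work we show that independent multiparton interactions (MPI) can reproduce any
pair of such values between zero and one, and we construct a test that does not
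depend on a generator or a tune. It uses the correlation $\rcor$ of squared
multiplicities that remains after the multiplicity and the summed transverse
momentum have been projected out. We prove that every superposition of
independent, identically distributed sources obeys a closed-form lower bound on
$\rcor$, fixed by $\av{N_{\mathrm{MPI}}}$ and two measurable second-order
quantities. The bound holds for any distribution of the number of sources, and
it is optimal apart from an integrality condition. It is violated for all
$\av{N_{\mathrm{MPI}}}\ge2$ if the multiplicity is negative binomial with
$k\ge1$ and the mean $\pT$ is a power $0<\alpha\le1$ of the event activity. It
is also violated at high MPI rate by an idealization of the MPI based CR scheme,
for every CR range. Finally, we convert a violation into a lower limit on the
size of the non-additive effect. All results are analytic, and the test remains
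to be applied to data.
\end{abstract}
\maketitle

\section{Introduction}

Particles observed in two distant pseudo-rapidity ($\eta$) windows are correlated
through the sources that they share. Forward-backward (F-B) correlations therefore
carry information on how many sources a collision contains and on whether these
sources interact. In string models, the F-B correlation of the mean transverse
momentum has long been studied as a signal of string fusion~\cite{braun,kovalenko}.
In $p$+$p$ collisions the sources are usually identified with multiparton
interactions (MPI), and their interaction is modeled by color reconnection
(CR)~\cite{svz,pythia}.

The multiplicity correlation $\bcor$ measured by ALICE~\cite{alice} was used to
constrain MPI and CR in Ref.~\cite{cuautle}. Kundu, Mohanty and
Mallick~\cite{kundu} tuned PYTHIA to these data and obtained
$\av{N_{\mathrm{MPI}}}$ between 2.5 and 3. They also found that CR moves $\bcor$
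and the mean transverse momentum correlation $\bpt$ in opposite directions, and
proposed measuring both in order to decide for or against CR. Recently, Sarkar and
Dey~\cite{sarkar} extended the comparison of CR on and CR off to multiplicity
fluctuations at fixed MPI number. They note that separately optimized
configurations without CR are still needed. This is a general difficulty: the
failure of one model without CR does not exclude the others.

Independent sources have also been studied without a generator. They can produce a
dependence of $\av{\pT}$ on multiplicity~\cite{mrow}, and their moments obey known
composition laws~\cite{bo}. Strongly intensive quantities cancel the fluctuation of
the source number~\cite{gg,sangaline}, and Andronov~\cite{andronov} has recently
given a complete set of them for F-B multiplicities at all orders. These quantities
test independence through a comparison of samples that are assumed to have the same
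sources, or through a model of the source. As stressed in Ref.~\cite{andronov},
the algebraic construction does not decide which values are physically admissible.

In this work we derive an admissibility condition that can be checked on a single
sample. Independent sources can make $\av{\pT}$ rise with multiplicity, because
selecting a high multiplicity also selects hard sources. We show that this
selection must be accompanied by a minimum amount of fluctuation, and we find that
minimum. The main tool is Hoeffding's orthogonal decomposition~\cite{hoeffding},
applied at fixed source number. To our knowledge the resulting bound,
Eq.~(\ref{eq:main}), is new.

Section II defines the class of models and the observables. Section III shows the
limitation of $\bcor$ and $\bpt$, proves the bound and its optimality, and applies
it to the number of MPI, to CR models and to the size of the CR effect. Section IV
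collects the conclusions.

\section{Model description and F-B correlation observables}

\subsection{Model}

An event without CR is described as a superposition of $N\ge1$ sources, one for
each MPI. Source $i$ has a state $\xi_i$, which may include its hardness, its
number of strings or any other property. We assume the following.
\begin{itemize}
\item[(a)] The states are independent, identically distributed and independent
of $N$.
\item[(b)] Given $\Omega=(N,\xi_1,\dots,\xi_N)$, the sources emit independently,
each according to its own state. A source populates the forward and backward
windows independently, with mirror-image distributions.
\end{itemize}
We call these \emph{independent-source models}. The distributions of $N$ and $\xi$
and the correlations inside a window are arbitrary, provided that $N$ and the
contributions of a source have finite fourth moments. We write
$m=\av{N}=\av{N_{\mathrm{MPI}}}$, $s^2=\mathrm{Var}\,N$ and $F_2=\av{N(N-1)}$.

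The second sentence of (b) is the usual description of long range correlations in
string models~\cite{braun}. Jets or a small gap can spoil it, but it can be avoided
altogether. If F and B are taken to be the same window, and $\xi_i$ is the list of
particles from source $i$, all the inequalities below remain valid. The advantage
of separated windows is that they remove the emission noise.

Let $X$ be a function of the particles in one window, and let $\overline X$ be its
mean at fixed $\Omega$. By (b),
\begin{equation}
\av{X_\rF Y_\rB}=\av{\overline X\,\overline Y}.
\label{eq:inner}
\end{equation}
A quantity of the form $\sum_i f(\xi_i)$ is called \emph{additive}. For the
multiplicity $n$ and the scalar sum $P$ of transverse momenta in a window,
\begin{equation}
\begin{gathered}
\Lambda\equiv\overline n=\sum_{i=1}^N\nu(\xi_i),\qquad
\Pi\equiv\overline P=\sum_{i=1}^N\tau(\xi_i),\\
\overline{n^2}=\Lambda^2+\sum_{i=1}^N\omega(\xi_i).
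\end{gathered}
\label{eq:add}
\end{equation}
Here $\nu$ and $\omega$ are the mean and variance of the multiplicity of a source
in a given state, and $\tau$ is its mean momentum sum. We denote the mean and
variance of $\nu(\xi)$ by $\nu_1$ and $\sigma^2$, and put $\tilde\nu=\nu-\nu_1$.

\subsection{Observable}

Let $C_{XY}=\av{X_\rF Y_\rB}-\av X\av Y$. Then $\bcor=C_{nn}/\mathrm{Var}\,n_\rF$.
The coefficient $\bpt$ is the same ratio for the event mean $P/n$, evaluated on
events with both windows occupied. We introduce the momentum excess
\begin{equation}
\Delta=P-p_0n,\qquad p_0=\av P/\av n .
\end{equation}
Since $\Delta=n(P/n-p_0)$, the covariance $C_{\Delta\Delta}$ is the numerator of
$\bpt$ in pair-weighted form. The covariance $C_{n\Delta}$ is an F-B version of the
multiplicity-momentum correlation of Ref.~\cite{cody}. We assume $C_{nn}>0$ and
$C_{\Delta\Delta}>0$, and use three dimensionless quantities:
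\begin{gather}
v=\frac{C_{nn}}{\av n^2},\qquad
\rho=\frac{C_{n\Delta}}{\sqrt{C_{nn}C_{\Delta\Delta}}},\\
\rcor=\min_{c_0,c_1,c_2}\frac{\av{Q_\rF Q_\rB}}{2C_{nn}^2},
\label{eq:rdef}
\end{gather}
where $Q=n^2-c_0-c_1n-c_2P$. The minimum is a partial covariance, a tool applied to
F-B correlations in Ref.~\cite{partial}. With $T=n^2$, it is explicitly
\begin{equation}
2C_{nn}^2\rcor=C_{TT}-\frac{C_{Tn}^2}{C_{nn}}
-\frac{(C_{T\Delta}-C_{Tn}C_{n\Delta}/C_{nn})^2}{(1-\rho^2)\,C_{\Delta\Delta}},
\end{equation}
where the last term is absent if $\rho^2=1$. A large $\rho$ means that $\av{\pT}$
rises with the event activity. A small $\rcor$ means that the rise follows a nearly
linear curve with little scatter, so that $n$ and $P$ together predict $n^2$. Only
$n$ and $P$ in the two windows have to be recorded.

\section{Results}

\subsubsection{$\bcor$ and $\bpt$ without color reconnection}

\emph{For every integer $m\ge1$ and any values $\av n>0$, $0<\bcor<1$ and
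$0\le\bpt<1$, there is an independent-source model with exactly $m$ sources that
reproduces these values.} No upper $\pT$ cut is imposed in this statement.

Let each source emit a Poisson number of particles with mean $\nu$. Then
$\bcor=m\sigma^2/(m\sigma^2+\av n)$, so the first two values fix $\nu_1$ and
$\sigma^2$. With probability $\epsilon$ let a source be hard, with $\nu=L$. For the
other sources choose a distribution of $\nu$ on two positive values that restores
$\nu_1$ and $\sigma^2$. At fixed $L$ this is possible for small $\epsilon$, and the
distribution can be chosen to converge as $\epsilon\to0$.

All particles draw $\pT$ independently from one spectrum, and those from hard
sources receive an additional shift $h\ge0$. If $f$ is the fraction of particles in
a window that come from hard sources, then
\begin{equation}
\bpt=\frac{h^2\,\mathrm{Cov}(f_\rF,f_\rB)}{h^2\,\mathrm{Var}f_\rF+V_0},
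\end{equation}
where $V_0>0$ is the variance of $P/n$ at $h=0$. Varying $h$ covers the interval
from zero up to $\mathrm{Cov}(f_\rF,f_\rB)/\mathrm{Var}f_\rF$ and leaves the
multiplicities unchanged. As $\epsilon\to0$, this ratio tends to
$\av{f_\rF f_\rB}/\av{f_\rF^2}$ in events with one hard source, which tends to 1 as
$L\to\infty$. This proves the statement.

The two coefficients can thus discriminate between given tunes, as in
Ref.~\cite{kundu}. By themselves they cannot show that the sources interact.

\subsubsection{Lower bound on $\rcor$}

Our main result is the following. \emph{Every independent-source model with $m>1$
satisfies}
\begin{equation}
\rcor\ \ge\ r_{\min}\equiv\min\Big\{1-\frac1m,\ q(\rho^2)\Big\},
\label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
q(t)=t\Big[t+\frac{2(1-t)}{m-1}\Big]\Big[1-\frac1m+(1-t)v\Big].
\label{eq:q}
\end{equation}
Table~\ref{tab} lists some values. The proof has three steps.

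\begin{table}[b]
\caption{The bound $r_{\min}$ of Eq.~(\ref{eq:main}) for $v=1$, rounded down.
A smaller measured $\rcor$ excludes all independent-source models with the given
average number of MPI.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\av{N_{\mathrm{MPI}}}$&$\rho^2=0.2$&$\rho^2=0.4$&$\rho^2=0.6$&$\rho^2=0.8$\\
\hline
2.5&0.35&0.57&0.60&0.60\\
\hline
3&0.29&0.50&0.64&0.66\\
\hline
5&0.19&0.39&0.57&0.72\\
\hline
$\infty$&0.07&0.25&0.50&0.76\\
\hline
\end{tabular}
\end{center}
\end{table}

First we bound the size of the fluctuations inside a source. Write
$\Lambda=N\nu_1+S$ with $S=\sum_i\tilde\nu_i$. Then $C_{nn}=\nu_1^2s^2+m\sigma^2$,
and we define $t\in[0,1]$ by
\begin{equation}
m\sigma^2=tC_{nn},\qquad \nu_1^2s^2=(1-t)C_{nn}.
\label{eq:t}
\end{equation}
Since $\av n=m\nu_1$, it follows that
\begin{equation}
\frac{s^2}{m^2}=(1-t)v,\qquad \frac{F_2}{m^2}=1-\frac1m+(1-t)v .
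\label{eq:F2}
\end{equation}
By the definition of $p_0$, the function $\tau-p_0\nu$ has zero mean. Hence
$\overline\Delta$ has zero mean at every fixed $N$, and
$C_{n\Delta}=\av{S\overline\Delta}$. The Cauchy-Schwarz inequality gives
$C_{n\Delta}^2\le m\sigma^2C_{\Delta\Delta}$, that is,
\begin{equation}
\rho^2\le t\le1 .
\label{eq:trho}
\end{equation}
Thus a correlation between multiplicity and momentum excess requires fluctuating
sources. It cannot come from the fluctuation of $N$.

Next we show that fluctuating sources leave a part of $n^2$ that no additive
quantity can cancel. By Eq.~(\ref{eq:add}),
$\overline Q=\Lambda^2-c_0-\sum_if(\xi_i)$ for some function $f$. Decompose
\begin{equation}
f-\tilde\nu^2=a+2\kappa\nu_1\tilde\nu+g,\qquad \av g=\av{g\tilde\nu}=0,
\end{equation}
with constants $a$ and $\kappa$. Expanding $\Lambda^2=(N\nu_1+S)^2$ gives
\begin{align}
\overline Q={}&(\nu_1^2N^2-aN-c_0)+2\nu_1(N-\kappa)S\nonumber\\
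&-\sum_ig(\xi_i)+\sum_{i\ne j}\tilde\nu_i\tilde\nu_j .
\end{align}
At fixed $N$ these four terms are mutually orthogonal, because the states are
independent and $\tilde\nu$ and $g$ are centered and orthogonal.
Equation~(\ref{eq:inner}) therefore yields the identity
\begin{align}
\av{Q_\rF Q_\rB}={}&\av{(\nu_1^2N^2-aN-c_0)^2}+m\av{g^2}\nonumber\\
&+4\nu_1^2\sigma^2\av{N(N-\kappa)^2}+2\sigma^4F_2 .
\label{eq:id}
\end{align}
Dropping the first two terms and minimizing over $\kappa$, we obtain
\begin{equation}
\begin{gathered}
\av{Q_\rF Q_\rB}\ge4\nu_1^2\sigma^2B+2\sigma^4F_2,\\
B=\av{N^3}-\av{N^2}^2/m .
\end{gathered}
\label{eq:B}
\end{equation}

Finally we eliminate the distribution of $N$. Since $N-1\ge0$, the Cauchy-Schwarz
inequality gives $\av{N^2(N-1)}\ge F_2^2/(m-1)$. Using $\av{N^2}=F_2+m$ and
$F_2=m(m-1)+s^2$, we find
\begin{equation}
B\ge\frac{F_2^2}{m(m-1)}-F_2=\frac{s^2F_2}{m(m-1)} .
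\label{eq:Bmin}
\end{equation}
Equality holds if $N$ takes only one value other than 1. Inserting
Eqs.~(\ref{eq:t}), (\ref{eq:F2}) and (\ref{eq:Bmin}) into Eq.~(\ref{eq:B}) gives
\begin{equation}
\av{Q_\rF Q_\rB}\ge2C_{nn}^2\,q(t).
\label{eq:qt}
\end{equation}
On $(0,1]$ the function $q$ is a product of three positive affine functions, so
$\ln q$ is concave. Its minimum over the interval (\ref{eq:trho}) is therefore at
an end point. Since $q(1)=1-1/m$, this proves Eq.~(\ref{eq:main}). The case
$\rho=0$ is trivial.

The proof used only the additivity of the quantities subtracted from $n^2$. One may
therefore subtract further yields $Y$ as well, such as the counts in several $\pT$
bins or of identified species. Then $\rho^2$ becomes the squared multiple
correlation of $n$ with all the excesses $Y-n\av Y/\av n$. Each added yield can only
lower $\rcor$ and raise $\rho^2$, so it can only strengthen the test.

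\subsubsection{Optimality of the bound}

Fix $m>1$, $v>0$ and $\rho$, and define
\begin{equation}
N_*=m+\frac{(1-\rho^2)\,v\,m^2}{m-1}.
\end{equation}
\emph{If $m$ is an integer, independent-source models with these $m$, $v$ and
$\rho$ attain every $\rcor\ge1-1/m$. If $\rho\ne0$ and $N_*$ is an integer, they
attain every $\rcor\ge q(\rho^2)$.} Hence, whenever the branch that gives
$r_{\min}$ meets its integrality condition, Eq.~(\ref{eq:main}) is necessary and
sufficient for independent sources to reproduce $(m,v,\rho,\rcor)$.

In both constructions the emission is Poisson, so that $\omega=\nu$. The variable
$\nu$ takes finitely many positive values, with $\sigma^2/\nu_1^2=mtv$. Let
\begin{equation}
G=\av{\tilde\nu^4}/\sigma^4-\av{\tilde\nu^3}^2/\sigma^6-1 .
\end{equation}
Then $\sigma^4G$ is the mean square of the part of $\tilde\nu^2$ orthogonal to 1
and $\tilde\nu$. At fixed $\nu_1$ and $\sigma^2$, $G$ can take any value in
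$[0,\infty)$. Indeed, it vanishes for a two-point distribution. It diverges if a
point at $\nu=L\to\infty$ is added with weight $L^{-3}$ and the other two are
readjusted. It varies continuously when these two distributions are mixed.

For the first claim take $N=m$, so that $t=1$. Give each source an independent
symmetric label $\chi=\pm1$, and set
\begin{equation}
\tau=p_0\nu+\epsilon\big(\rho\,\tilde\nu/\sigma+\sqrt{1-\rho^2}\,\chi\big),
\end{equation}
with $\epsilon>0$ small enough that $\tau>0$. This gives the required $\rho$. In
Eq.~(\ref{eq:id}), the constants $c_0$ and $c_1$ can cancel the first and third
terms. The label $\chi$ is orthogonal to all functions of $\nu$, so the minimum of
$\av{g^2}$ is $\sigma^4G$. Hence $\rcor=1-1/m+G/(2m)$.

For the second claim let $N=N_*$ with probability $(m-1)/(N_*-1)$, and $N=1$
otherwise. Then $s^2=(m-1)(N_*-m)$, which corresponds to $t=\rho^2$. Set
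$\tau=p_0\nu+\epsilon\tilde\nu$, with $\epsilon$ small and of the sign of $\rho$.
Now $\overline\Delta=\epsilon S$, which gives the required $\rho$. The quantities
$1,\Lambda,\Pi$ span the same space as $1,N,S$, so $c_0$, $a$ and $\kappa$ can be
chosen freely. The first term of Eq.~(\ref{eq:id}) can be set to zero because $N$
takes at most two values, and Eq.~(\ref{eq:Bmin}) is an equality. Hence
$\rcor=q(\rho^2)+\rho^4G/(2m)$, which completes the proof.

\subsubsection{Extraction of the allowed average number of MPI}

For given data, Eq.~(\ref{eq:main}) determines a set of values of $m$ that are
excluded for all independent-source models. Since $q(t)\ge(1-1/m)t^2$, a simple
consequence is
\begin{equation}
\av{N_{\mathrm{MPI}}}\le\frac{\rho^4}{\rho^4-\rcor}
\qquad\text{if }\rcor<\rho^4 .
\label{eq:mmax}
\end{equation}
In particular, $\rcor<\rho^4/2$ excludes every model with two or more sources on
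average. Some input on $m$ is unavoidable, because a whole event can always be
declared to be a single source.

More can be said if the number of MPI has the eikonal form~\cite{svz}
\begin{equation}
\mathrm{Prob}(N)\propto\int d^2b\;e^{-\lambda(b)}\frac{\lambda(b)^N}{N!},
\qquad N\ge1,
\end{equation}
with an arbitrary overlap profile $\lambda(b)$. Define $\lambda_m$ by
$m=\lambda_m/(1-e^{-\lambda_m})$, and let $v_m=1/m-e^{-\lambda_m}$ and
$t_*=1-v_m/v$. \emph{Then, for every profile,}
\begin{equation}
v(1-\rho^2)\ge v_m,\qquad \rcor\ge\min\{q_e(\rho^2),q_e(t_*)\},
\label{eq:eik}
\end{equation}
\emph{where} $q_e(t)=t\,[t+2/(mv)]\,[1-1/m+(1-t)v]$.

To see this, note that the factorial moments are
$F_j=\int d^2b\,\lambda^j/\int d^2b\,(1-e^{-\lambda})$. With respect to the
normalized measure $\lambda\,d^2b$, the mean of $\lambda$ is $F_2/m$ and the mean
of $(1-e^{-\lambda})/\lambda$ is $1/m$. The latter function is convex and
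decreasing, so Jensen's inequality gives $F_2/m\ge\lambda_m$. By Eq.~(\ref{eq:F2})
this means $t\le t_*$, and Eq.~(\ref{eq:trho}) gives the first inequality. Moreover
$B=F_3-F_2^2/m+F_2\ge F_2$, because $mF_3\ge F_2^2$. Equation~(\ref{eq:B}) then
gives $\rcor\ge q_e(t)$, and the end point argument applies on $[\rho^2,t_*]$.

The function $v_m$ decreases from 0.293 at $m=2.5$ to 0.274 at $m=3$. Over the
range found in Ref.~\cite{kundu}, a measurement of $v(1-\rho^2)<0.27$ would
therefore exclude all eikonal independent-source models.

\subsubsection{$\rcor$ and color reconnection models}

We now show that interacting sources can violate the bound. In both models below
the windows are independent at a given event state and the emission is Poisson.
Thus Eq.~(\ref{eq:inner}) holds and $\overline{n^2}=\Lambda^2+\Lambda$.

In the first model, $\Lambda$ has a gamma distribution with shape $k$, so that the
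multiplicity is negative binomial. The mean $\pT$ is proportional to
$\Lambda^\alpha$, that is, $\Pi\propto\Lambda^\beta$ with $\beta=1+\alpha$. The
exponent $\alpha=1/2$ is that of string fusion at high density, where the
multiplicity and $\av{\pT^2}$ both grow as $\sqrt N$~\cite{bmp}. \emph{For all
$k\ge1$ and $0<\alpha\le1$, this model violates Eq.~(\ref{eq:main}) for every
$m\ge2$.} Its $\bcor$ and $\bpt$, in contrast, are reproduced by independent
sources, as shown in Sec.~III\,1.

The scales of $\Lambda$ and $\Pi$ drop out of $v$, $\rho$ and $\rcor$, so we take
$\av\Lambda=k$ and $\Pi=\Lambda^\beta$. Let $e_j$ be the orthonormal Laguerre
polynomials of this distribution, with positive leading coefficients. The Rodrigues
formula gives
\begin{equation}
\av{\Lambda^\beta e_j}=\av{\Lambda^\beta}\,
\frac{\beta(\beta-1)\cdots(\beta-j+1)}{\sqrt{j!\,k(k+1)\cdots(k+j-1)}} .
\end{equation}
The coefficients $a_j=\av{\overline\Delta e_j}$ are given by this expression for
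$j\ge2$, while $a_0=0$ and $a_1=\alpha\av{\Lambda^\beta}/\sqrt k$. The part of
$\Lambda^2$ orthogonal to 1 and $\Lambda$ is $\sqrt{2k(k+1)}\,e_2$, and $C_{nn}=k$.
With $\varepsilon=\sum_{j\ge3}a_j^2/a_2^2$ we obtain
\begin{equation}
\rcor=\frac{k+1}{k}\,\frac{\varepsilon}{1+\varepsilon},\qquad
\frac1{\rho^2}=1+\frac{\beta^2(1+\varepsilon)}{2(k+1)} .
\label{eq:power}
\end{equation}
For $j\ge2$ we have $a_{j+1}^2/a_j^2=(j-1-\alpha)^2/[(j+1)(k+j)]$. Keeping the
factor $(1-\alpha)^2$ from $j=2$, and bounding all other factors by their values at
$k=1$ and $\alpha=0$, gives
\begin{equation}
\varepsilon\le(1-\alpha)^2\sum_{j\ge3}\frac{4}{j^2(j-1)^2}\le0.16\,(1-\alpha)^2 ,
\end{equation}
since the sum equals $4\pi^2/3-13$. Therefore $\rcor<0.28$ and $\rho^2>0.60$ for
$\alpha\le1/2$, while $\rcor\le0.08$ and $\rho^2>0.46$ for $\alpha\ge1/2$.

On the other hand, for $m\ge2$,
\begin{equation}
q(t)\ge t\Big[t+\frac{2-3t}{m}\Big]\ge\min\Big\{t^2,\ t-\frac{t^2}2\Big\}.
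\end{equation}
The right side increases on $[0,1]$, and $q(1)\ge1/2$. Thus $r_{\min}\ge0.36$ in
the first case and $r_{\min}\ge0.21$ in the second. This proves the violation.

The violation tolerates a finite amount of additional $\pT$ fluctuation. A centered
term in $\Pi$ that is uncorrelated with all functions of $\Lambda$ adds its
variance, in units of $a_2^2$, to $\varepsilon$ in Eq.~(\ref{eq:power}). For $k=1$,
small $\alpha$ and $m=3$, the violation persists up to $\varepsilon=1/2$. This
corresponds to an additional root mean square fluctuation of
$0.29\,\alpha\av P$.

The second model uses the merging rule of the MPI based CR
scheme~\cite{pythia}. A scattering of scale $\pT$ merges with each harder one, tried
in turn, with probability $w=R^2p_{\mathrm T0}^2/(R^2p_{\mathrm T0}^2+\pT^2)$, where
$R$ is the CR range. We take the scales to be independent, with the fixed-coupling
spectrum $d\sigma/d\pT^2\propto(\pT^2+p_{\mathrm T0}^2)^{-2}$. \emph{Then, for every
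$R>0$, the number $K$ of color systems left from $N$ scatterings satisfies}
\begin{equation}
\frac K{\sqrt N}\to\frac{\sqrt\pi}{2R}\qquad(N\to\infty),
\label{eq:sqrt}
\end{equation}
\emph{in probability and in all moments.}

The variable $u=p_{\mathrm T0}^2/(\pT^2+p_{\mathrm T0}^2)$ is uniform on $(0,1)$,
and $w(u)=R^2u/(1-u+R^2u)\ge cu$ with $c=\min\{1,R^2\}$. Order the scatterings as
$u_1<\dots<u_N$. Given the scales, they survive independently, the $j$th with
probability $[1-w(u_j)]^{j-1}$. Fix $L>0$ and put $M=\lceil L\sqrt N\rceil$. For
$j>M$ the survival probability is at most $e^{-cMu_j}$. The number of these
survivors is therefore stochastically bounded by a binomial variable with mean at
most $N/(cM)\le\sqrt N/(cL)$. Taking $L=1$ shows that all moments of $K/\sqrt N$
are bounded.

For $j=\lceil x\sqrt N\rceil$ with $x>0$, we have $Nu_j/j\to1$ in probability, so
the survival probability tends to $e^{-R^2x^2}$. Given the scales, the number of
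survivors with $j\le M$ has variance at most $M$. By bounded convergence, this
number divided by $\sqrt N$ tends to $\int_0^Le^{-R^2x^2}dx$. Letting $L\to\infty$
proves Eq.~(\ref{eq:sqrt}).

We idealize hadronization by giving each color system the same mean multiplicity,
while the transverse momenta of all scatterings add. Thus $\Lambda\propto K$ and
$\Pi\propto N$. Let the MPI rate grow in such a way that $N/\av N$ has a bounded
fourth moment and converges in distribution to a non-constant variable $y>0$. By
Eq.~(\ref{eq:sqrt}), the mean square of $K^2-\pi N/(4R^2)$ is $o(\av N^2)$, whereas
$C_{nn}$ grows in proportion to $\av N$. Hence $\rcor\to0$. At the same time, $\rho$
tends to the correlation coefficient of $\sqrt y$ and $y-\sqrt y\av y/\av{\sqrt y}$.
Their covariance $\av{y^{3/2}}-\av y^2/\av{y^{1/2}}$ is strictly positive by the
Cauchy-Schwarz inequality.

The right side of Eq.~(\ref{eq:mmax}) thus tends to 1, although the true number of
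MPI diverges. For every CR range, this model is incompatible at high MPI rate with
all independent-source models that have $m\ge2$.

\subsubsection{Extraction of the minimal size of the CR effect}

A violation also limits from below how strongly the sources interact. Suppose that
CR changes the multiplicity but not the transverse momentum flow into a window. More
precisely, include the color configuration in $\Omega$, assume
Eq.~(\ref{eq:inner}), and let the conditional mean and variance of $P$ remain
additive. The function $\Lambda(\Omega)$ is now arbitrary. For any additive
$\Lambda_0$ with $\av{\Lambda_0}=\av n$, let
\begin{equation}
d^2=\av{(\Lambda-\Lambda_0)^2}.
\end{equation}
One choice of $\Lambda_0$ is the multiplicity without CR, rescaled to the observed
mean.

In this subsection $\Delta$, $v$, $\rho$, $Q$ and $\rcor$ are defined with $n$ and
$P$ exchanged. Let $c_2$ be the optimal coefficient of $n$ in $Q$, and assume
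$c_2\ne0$. \emph{Then}
\begin{equation}
d\ \ge\ \min_{0\le t\le1}\max\{d_1(t),d_2(t)\},
\label{eq:d}
\end{equation}
\emph{where}
\begin{align}
d_1(t)&=\sqrt{C_{\Delta\Delta}}\,\Big(|\rho|\sqrt{1-t}-\sqrt{t(1-\rho^2)}\Big),\\
d_2(t)&=\sqrt2\,C_{PP}\,\big(\sqrt{q(t)}-\sqrt{\rcor}\big)/|c_2| .
\end{align}
\emph{The right side of Eq.~(\ref{eq:d}) is positive exactly when
$\rcor<r_{\min}$.}

For the proof, define $t$ by Eq.~(\ref{eq:t}) for $P$. Let $\mathcal A$ be the space
of additive quantities with zero mean, with the inner product $\av{XY}$. The vector
$\Pi-\av\Pi$ makes an angle $\arccos\sqrt t$ with $\mathcal A$, and an angle
$\arccos|\rho|$ with the line through $\overline\Delta$. The angle between
$\overline\Delta$ and $\mathcal A$ is at least the difference of the two. Its sine
shows that the distance of $\overline\Delta$ from $\mathcal A$ is at least $d_1(t)$.
Since $\overline\Delta-(\Lambda-\Lambda_0)$ lies in $\mathcal A$, we get
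$d\ge d_1(t)$.

Next, $\overline Q+c_2(\Lambda-\Lambda_0)$ equals $\Pi^2$ minus a constant and an
additive quantity. By Eq.~(\ref{eq:qt}) its norm is at least $C_{PP}\sqrt{2q(t)}$,
and the triangle inequality gives $d\ge d_2(t)$. Finally, $d_1(t)\le0$ is equivalent
to $t\ge\rho^2$, and $d_2(t)\le0$ to $q(t)\le\rcor$. Both functions are continuous,
so the last claim follows.

The same argument without the exchange of $n$ and $P$ applies to a flow-like boost
at unchanged multiplicity.

\section{Summary}

We have studied which F-B correlations of multiplicity and transverse momentum can
be produced by independent MPI, without choosing a generator or a tune. The
conclusions are as follows.
\begin{itemize}
\item Independent sources can reproduce any values of $\bcor$ and $\bpt$ between
zero and one.
\item They cannot reproduce a value of $\rcor$ below Eq.~(\ref{eq:main}). Up to
integrality, this is the complete constraint on $(m,v,\rho,\rcor)$. It yields the
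upper limit (\ref{eq:mmax}) on $\av{N_{\mathrm{MPI}}}$, and Eq.~(\ref{eq:eik}) adds
conditions valid for every eikonal profile.
\item The bound is violated by a power-law rise of the mean $\pT$ with negative
binomial multiplicity. It is also violated by an idealized MPI based CR scheme at
high MPI rate, which leaves about $\sqrt{\pi N}/(2R)$ color systems.
\item A violation gives the lower limit (\ref{eq:d}) on the non-additive part of
the multiplicity or of the transverse momentum.
\end{itemize}

We have not analyzed data or run a generator, and we do not claim that LHC data
violate the bound. Large $\pT$ fluctuations can hide a real CR effect. Conversely, a
violation excludes assumptions (a) and (b) but does not identify the mechanism.
Momentum conservation, beam remnants, diffraction and event selections based on the
produced particles also depart from these assumptions, and their size has to be
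assessed before a violation is attributed to CR. The natural next step is to
evaluate $v$, $\rho$ and $\rcor$ in minimum bias $p$+$p$ data and in full generators,
with $\pT$ bins and identified particles as additional additive observables.

\end{document}
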